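\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{exm}[thrm]{Example}

\def\C{\mathbb{C}}
\def\frg{\mathfrak{g}}
\def\frk{\mathfrak{k}}
\def\frl{\mathfrak{l}}
\def\frp{\mathfrak{p}}
\def\frs{\mathfrak{s}}
\def\frz{\mathfrak{z}}
\def\frsl{\mathfrak{sl}}
\def\hol{\mathfrak{hol}(\nabla)}
\def\Hol{{\rm Hol}(\nabla)}
\def\gc{\frg_\C}
\def\cH{\mathcal{H}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Bismut holonomy of balanced nilmanifolds]{Bismut holonomy of balanced nilmanifolds in arbitrary dimension}
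\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be a non-abelian invariant complex structure on a nilmanifold of dimension $2n$. We prove that the restricted Bismut holonomy group of a generic invariant balanced metric is ${\rm SU}(n-\kappa)$, where $\kappa$ is an explicit integer depending only on $J$, and that no invariant balanced metric has larger holonomy. On 2-step and on complex-parallelizable nilmanifolds we treat all invariant balanced metrics: the irreducible holonomy groups are ${\rm SU}(n)$, ${\rm SO}(n)$ and ${\rm SU}(p)$ acting on $\bigwedge^2\C^p$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A Hermitian manifold $(M,J,g)$ of real dimension $2n$ carries exactly one connection $\nabla$ which preserves $J$ and $g$ and whose torsion is a 3-form \cite{Bis}. This is the Bismut connection, and we write $\Hol$ for its restricted holonomy group. The metric is \emph{balanced} if its fundamental form satisfies $dF^{n-1}=0$.

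Let $M=\Gamma\backslash G$ be a nilmanifold, and let $(J,g)$ be invariant, that is, induced by a Hermitian structure on the Lie algebra $\frg$ of $G$. By a result of Fino, Parton and Salamon \cite{FPS}, $\Hol$ is a subgroup of ${\rm SU}(n)$ whenever $g$ is balanced, and it is natural to ask which subgroup it is. Ugarte and Villacampa \cite[Theorem 4.7]{UV} answered this for $n=3$: the group is all of ${\rm SU}(3)$ exactly when $J$ is not abelian. Their proof goes through a list of all the balanced structures, and no such list is available for general $n$.

For abelian $J$, Andrada and Villacampa \cite{AV} obtained in every dimension the bound $\Hol\subset{\rm SU}(n-k)$, where $2k$ is the dimension of the center of $\frg$. For non-abelian $J$, the results that we know of concern low-dimensional examples \cite{FTUV,FP,OUV}. There are also recent classifications of Hermitian manifolds under the assumption that the Bismut torsion is parallel \cite{BP,Ni}. The purpose of this paper is to find the holonomy for non-abelian complex structures, with no restriction on the dimension, on the nilpotency step or on the type of $J$.

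We now describe the contents. In Section~\ref{sect-conn} we express $\nabla$ in terms of the complex Lie algebra $V\subset\gc$ of vectors of type $(1,0)$. If $\frz$ is the space of vectors of $V$ which are central in $\gc$, and
$$
\kappa=\max\{0,\ \dim_\C\frz-\dim_\C[V,V]\},
$$
then every invariant balanced metric has $\Hol\subset{\rm SU}(n-\kappa)$ (Proposition~\ref{upper}). The structure $J$ is abelian when $[V,V]=0$, and in that case this is the bound of \cite{AV}.

Connections with torsion do not satisfy the de Rham theorem, and in Section~\ref{sect-split} we look for a substitute. If $J$ is nilpotent, then every parallel subspace of $V$ is an ideal and commutes with its orthogonal complement (Proposition~\ref{split-nilp}). For arbitrary $J$ we reduce this property to the vanishing of certain traces (Proposition~\ref{split-general}). In Section~\ref{sect-deform} we prove that these traces vanish for generic balanced metrics, by rescaling a holomorphic vector field and continuing analytically in the scale. A second deformation then shows that the generic holonomy is irreducible up to a trivial summand (Proposition~\ref{irreducible}).

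The main result is Theorem~\ref{main}, in Section~\ref{sect-hol}: \emph{if $J$ is not abelian, then $\Hol={\rm SU}(n-\kappa)$ for all invariant balanced metrics outside a proper algebraic subset.} Hence a complex structure admitting invariant balanced metrics admits one with holonomy ${\rm SU}(n)$ if and only if $\dim\frz\le\dim[V,V]$. For $n=3$ this inequality just says that $J$ is not abelian. The exceptional subset cannot be omitted, because the holonomy depends on the metric already for $n=4$ (Example~\ref{dim8}).

Finally, in Section~\ref{sect-all} we treat all invariant metrics for a class of complex structures which includes the complex-parallelizable ones, all those on 2-step nilmanifolds, and all those admitting balanced metrics in dimension six. In this class the irreducible holonomy groups of balanced metrics are ${\rm SU}(n)$ with $n\ge3$, ${\rm SO}(n)$ with $n\ge5$, and ${\rm SU}(p)$ acting on $\bigwedge^2\C^p$ with $p\geq5$, and all of them occur (Corollary~\ref{berger-cor}, Examples~\ref{ex-so} and~\ref{ex-wedge}). The proof uses the classification of skew-symmetric prolongations \cite{Kac,Ga}; the idea of applying such prolongations to skew torsion is taken from \cite{Nagy,OR}. Outside this class we do not determine the holonomy of the exceptional metrics (see Remark~\ref{open}).

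\section{Invariant balanced metrics and their Bismut connection}\label{sect-conn}

\noindent
Throughout the paper, $\frg$ is a real nilpotent Lie algebra of dimension $2n\ge4$ with a complex structure $J$. Thus $\gc=V\oplus\overline V$, where the $i$-eigenspace $V$ of $J$ is a subalgebra. Subspaces of $V$ and their dimensions are complex. A \emph{metric} is a $J$-Hermitian inner product $g$ on $\frg$. We extend it bilinearly to $\gc$ and put $\la A,A'\ra=g(A,\overline{A'})$. The metric is balanced if and only if
\begin{equation}\label{balanced}
\sum_{l=1}^n\,[e_l,\bar e_l]=0
\end{equation}
for an orthonormal basis $\{e_l\}$ of $V$ (see \cite[Lemma 2.1]{AV}).

For $X\in V$ we define endomorphisms $\ad_X$, $\beta_X$, $B_X$ and $L_X$ of $V$ by
$$
\ad_XY=[X,Y],\quad \beta_XY=[\overline X,Y]^{1,0},\quad
\la B_XY,U\ra=\la X,[U,\overline Y]\ra,\quad L_X=\ad_X+B_X .
$$
The maps $\ad_X$ and $\beta_X$ are nilpotent, the second because it is induced by $[\overline X,\cdot\,]$ on $\gc/\overline V$. For a balanced metric $B_X$ is traceless, by \eqref{balanced}. From the definitions,
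\begin{equation}\label{L}
\la L_XY,U\ra=\la[X,Y],U\ra+\la X,[U,\overline Y]\ra,\qquad L_XY=-(\ad_Y+\beta_Y^*)X .
\end{equation}

\begin{lemma}\label{connection}
For $X\in V$, the Bismut connection acts on $V$ by $\nabla_X=L_X$ and $\nabla_{\overline X}=-L_X^*$. If $A=X+\overline X$ is orthogonal to $[\frg,\frg]$, then $\nabla_A=\ad_X-\ad_X^*$.
\end{lemma}

\begin{proof}
Since $\nabla$ differs from the Levi-Civita connection by a 3-form, the Koszul formula gives
$$
g(\nabla_X\overline U+\nabla_{\overline U}X,\,Y)=g([Y,X],\overline U)+g([Y,\overline U],X)
$$
for $X,Y,U\in V$. As $\nabla$ preserves $g$ and the isotropic subspace $V$, the left-hand side equals $-\la\nabla_XY,U\ra$. Hence $\nabla_X=L_X$, and $\nabla g=0$ gives $\nabla_{\overline X}=-L_X^*$. The last assertion follows from $\la(B_X-B_X^*)Y,U\ra=g(A,[\overline U,Y])$.
\end{proof}

We denote by $\frk\subset\mathfrak{gl}(V)$ the complex Lie algebra generated by all the $L_X$ and $L_X^*$. It is the complexification of the real Lie algebra $\frk_0\subset\mathfrak u(V)$ generated by the $\nabla_A$, $A\in\frg$.

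\begin{lemma}\label{hol}
We have $[\frk_0,\frk_0]\subset\hol\subset\frk_0$. Moreover, $\frk_0$ is spanned by $\hol$ and the $\nabla_A$ with $A\perp[\frg,\frg]$.
\end{lemma}

\begin{proof}
The holonomy algebra is the smallest subspace containing the curvature endomorphisms $[\nabla_A,\nabla_{A'}]-\nabla_{[A,A']}$ and stable under commutators with all $\nabla_A$ \cite[Chapter X, \S4]{KN}. So it is an ideal of $\frk_0$, and $A\mapsto\nabla_A$ induces a surjective homomorphism $\frg\to\frk_0/\hol$. The quotient is then nilpotent and reductive, hence abelian, and the homomorphism vanishes on $[\frg,\frg]$.
\end{proof}

We associate to $J$ the subspaces
$$
\frz=\{Z\in V\mid [Z,\gc]=0\}\ \subset\ \cH=\{Z\in V\mid [Z,\overline V]\subset\overline V\}
$$
and the integer $\kappa=\max\{0,\dim\frz-\dim[V,V]\}$. The elements of $\cH$ are the invariant holomorphic vector fields. Given a metric, we put
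$$
V_0=\frz\cap[V,V]^\perp .
$$

\begin{prop}\label{upper}
For any balanced metric, $\frk$ annihilates $V_0$ and $\dim V_0\ge\kappa$. In particular, $\frk\subset\frsl(V_0^\perp)$ and $\Hol\subset{\rm SU}(n-\kappa)$. If $J$ admits a balanced metric, then it admits one with $\dim V_0=\kappa$.
\end{prop}

\begin{proof}
By \eqref{L}, every $Z\in V_0$ satisfies $L_XZ=0$ and $\la L_XY,Z\ra=0$. The $L_X$ are traceless, and the bound on $\dim V_0$ is clear.

For the last assertion, choose a complement $U$ of $\frz$ in general position with respect to $[V,V]$, so that $U+[V,V]$ has codimension $\kappa$. Take a basis adapted to $\frz^\perp\oplus\frz$ and orthonormal for a balanced metric, and move the vectors of $\frz^\perp$ into $U$ by adding elements of $\frz$. The new basis still satisfies \eqref{balanced}. The metric which makes it orthonormal is therefore balanced, and it has $V_0=(U+[V,V])^\perp$.
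\end{proof}

\section{Parallel subspaces}\label{sect-split}

\noindent
In this section the metric is fixed.

\begin{dfn}
A subspace $W\subset V$ is \emph{parallel} if $\frk$ preserves it, and a parallel subspace is \emph{irreducible} if it is an irreducible $\frk$-module. We say that $W$ \emph{splits} if $W$ and $W^\perp$ are ideals of $V$ and $[W,\overline{W^\perp}]=0$.
\end{dfn}

By \eqref{L}, a subspace which splits is parallel. Conversely, let $W$ be parallel, and suppose that one of $Y,U$ lies in $W$ and the other in $W^\perp$. Then $\la L_XY,U\ra=0$ for all $X$, which means that $[U,\overline Y]^{1,0}=\ad_Y^*U$. Exchanging $Y$ and $U$ and conjugating, we obtain
\begin{equation}\label{mixed}
[U,\overline Y]=\ad_Y^*U-\overline{\ad_U^*Y}.
\end{equation}
Hence a parallel subspace splits as soon as $W$ and $W^\perp$ are ideals of $V$.

\begin{lemma}\label{hol=k}
If every parallel subspace splits, then $\hol=\frk_0$.
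\end{lemma}

\begin{proof}
Let $C\in\frk_0$ be orthogonal to $\hol$ for the trace form. It is orthogonal to $[\frk_0,\frk_0]$, so it is central in $\frk_0$ and its eigenspaces are parallel. They are ideals by hypothesis, so $C$ commutes with the nilpotent maps $\ad_X$ and $\ad_X^*$. Thus $\tr(C\ad_X)=\tr(C\ad_X^*)=0$. By Lemmas~\ref{connection} and~\ref{hol}, $C$ is orthogonal to all of $\frk_0$.
\end{proof}

Define $\frz_0=0$ and $\frz_l=\{Z\in V\mid[Z,\gc]\subset\frz_{l-1}\oplus\overline{\frz_{l-1}}\}$, so that $\frz_1=\frz$. The structure $J$ is called \emph{nilpotent} if $\frz_l=V$ for some $l$ \cite{CFGU}.

\begin{prop}\label{split-nilp}
If $J$ is nilpotent then, for any metric, a subspace of $V$ is invariant under $\Hol$ if and only if it splits.
\end{prop}

\begin{proof}
By Lemma~\ref{hol=k} it suffices to show that every parallel subspace $W$ splits. Let $P$ and $\Pi_l$ be the orthogonal projections onto $W$ and $\frz_l$. If $X\in\frz_l\cap\frz_{l-1}^\perp$, the image of $\ad_X$ lies in $\frz_{l-1}$ and that of $B_X$ is orthogonal to $\frz_l$. Therefore
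\begin{equation}\label{separate}
\ad_X=\Pi_lL_X\qquad\text{for }X\in\frz_l\cap\frz_{l-1}^\perp .
\end{equation}
So $P$ commutes with every $\ad_X$ provided that it preserves every $\frz_l$. It is enough to prove that $P\frz\subset\frz$. Indeed, the operators $L_X$ of the quotient of $\gc$ by $\frz\oplus\overline\frz$ are the compressions to $\frz^\perp$ of those of $\frg$, and we can then argue by induction.

Let $Z\in\frz$, $Y=PZ$ and $Y'=Z-Y$. We have $L_XY=PL_XZ=0$ for all $X$. By \eqref{separate} this gives $\ad_Y=0$, hence also $\ad_{Y'}=0$. Then \eqref{L} gives $\beta_Y=0$, that is, $[Y,\overline V]\subset V$. Let $\{e_i\}$ be an orthonormal basis of $W$, put $u_i=[Y,\bar e_i]\in V$, and write $\sum_i[e_i,\bar e_i]=T-\overline T$ with $T\in V$. The Jacobi identity gives $\sum_i[u_i,e_i]=[Y,\overline T]$. As $L_{u_i}e_i\in W$, we have $\la L_{u_i}e_i,Y\ra=\la L_{u_i}e_i,Z\ra$, which by \eqref{L} reads $|u_i|^2=\la[u_i,e_i],Y'\ra$. Summing and conjugating,
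$$
\sum_i|u_i|^2=\la Y',[Y,\overline T]\ra=\la L_{Y'}T,Y\ra=\la L_{Y'}PT,Z\ra=\la[Y',PT],Z\ra=0 .
$$
Thus $[Y,\overline W]=0$, and in the same way $[Y',\overline{W^\perp}]=0$. Since $Y+Y'$ is central, $Y\in\frz$.
\end{proof}

For general $J$ the space $\frz$ may be zero, and we need a different argument. It rests on the following observation.

\begin{lemma}\label{trace}
Let a nilpotent Lie algebra be the direct sum, as a vector space, of two subalgebras $\mathfrak a$ and $\mathfrak b$. For $A\in\mathfrak a$ and $A'\in\mathfrak b$, the endomorphism $X\mapsto[A,[A',X]_{\mathfrak b}]_{\mathfrak a}$ of $\mathfrak a$ is traceless.
\end{lemma}

\begin{proof}
Put $\phi_C(X)=[C,X]_{\mathfrak a}$ for $X\in\mathfrak a$. This map is nilpotent for $C\in\mathfrak a$ and for $C\in\mathfrak b$, so it is traceless for every $C$. By the Jacobi identity, the endomorphism in the statement is $\phi_{[A,A']}-[\phi_A,\phi_{A'}]$.
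\end{proof}

\begin{prop}\label{split-general}
Let $J$ be arbitrary and let the metric be balanced. Let $P$ be the orthogonal projection onto a parallel subspace $W$. If $\tr(P\ad_Z)=0$ for all $Z\in\cH$, then $W$ splits.
\end{prop}

\begin{proof}
Put $Q=1-P$; the hypothesis also holds for $Q$. Take an orthonormal basis $\{e_l\}$ of $V$ made of a basis $\{e_i\}$ of $W$ and a basis $\{e_j\}$ of $W^\perp$. Write $A_l=\ad_{e_l}$ and
$$
H=\sum_j[e_j,\bar e_j]=-\sum_i[e_i,\bar e_i]=Z-\overline Z,\qquad Z\in V .
$$
For $Y\in W$, the Jacobi identity and \eqref{mixed} give
$$
[H,Y]=\sum_j\Big(-A_jA_j^*Y+[e_j,\overline{\ad_Y^*e_j}]-[\ad_Ye_j,\bar e_j]\Big)
=-\sum_jA_jA_j^*Y+\sum_l[Re_l,\bar e_l],
$$
where $R=Q\ad_Y-\ad_YQ$. Since $Re_i=-QA_iY$ and $Re_j=PA_jY$, formula \eqref{mixed} applies to each $[Re_l,\bar e_l]$. Separating types, we obtain
\begin{align}
[H,Y]^{1,0}&=-\sum_jA_jA_j^*Y+\sum_jA_j^*PA_jY-\sum_iA_i^*QA_iY,\label{H1}\\
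g([H,Y],X)&=\tr(\ad_XR)=\tr(Q\ad_{[Y,X]}),\qquad X\in V.\label{H2}
\end{align}

We first show that $Z\in\cH$. Exchanging the roles of $W$ and $W^\perp$ changes the sign of both ends of \eqref{H2}, so these agree for all $Y\in V$. Hence the matrix $s_{lm}=g([\overline Z,e_l],e_m)$ is skew-symmetric. Lemma~\ref{trace}, applied to $Z$ and $\overline Z$ in $V\oplus\overline V$, gives $\sum s_{lm}\overline{s_{ml}}=0$. So $s=0$, which means that $Z\in\cH$. In particular $[H,V]\subset V$.

Next we show that $W$ and $W^\perp$ are subalgebras. By \eqref{L}, the traceless map $\ad_X+\beta_X^*$ takes values in $W$ if $X\in W$, and in $W^\perp$ if $X\in W^\perp$. Thus $\tr(P\beta_X)=-\overline{\tr(P\ad_X)}$ for all $X\in V$, and
$$
\sum_i\la[H,e_i],e_i\ra=\tr(P\ad_Z)-\tr(P\beta_Z)=2\,{\rm Re}\tr(P\ad_Z)=0 .
$$
By \eqref{H1} the same sum equals $-\sum_j\|PA_jQ\|^2-\sum_i\|QA_iP\|^2$, so $PA_jQ=QA_iP=0$.

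It now follows from \eqref{mixed} that $W\oplus\overline{W^\perp}$ is a subalgebra of $\gc$. We apply Lemma~\ref{trace} to it, with the elements $Y\in W$ and $\overline U\in\overline{W^\perp}$. By \eqref{mixed}, the endomorphism of the lemma sends $e_i$ to $\ad^*_{A_i^*U}Y$. Therefore
$$
0=\sum_i\la Y,[A_i^*U,e_i]\ra=-\sum_{i,j}\la Y,[e_j,e_i]\ra\la[e_j,e_i],U\ra
=-\sum_j\la A_j^*Y,A_j^*U\ra=\la[H,Y],U\ra,
$$
where the last step uses \eqref{H1}. Hence $[H,\cdot\,]$ preserves $W$. By \eqref{H1}, it acts there as $\sum_j(N_j^*N_j-N_jN_j^*)$, where $N_j=PA_j|_W$. This operator is self-adjoint and nilpotent, so it is zero.

Consequently the $N_j^*$ vanish on the common kernel $K\subset W$ of the $N_j$, and the $N_j$ preserve $W\cap K^\perp$. They span a Lie algebra of nilpotent maps, since they describe the action of $W^\perp$ on $V/W^\perp$. Engel's theorem forces $W\cap K^\perp=0$. So all $N_j$ vanish and $W^\perp$ is an ideal of $V$. By symmetry, so is $W$.
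\end{proof}

\section{Deformation of balanced metrics}\label{sect-deform}

\noindent
Suppose that $J$ admits a balanced metric. We identify a metric with the tensor $\pi=\sum_le_l\otimes\bar e_l\in V\otimes\overline V$, where $\{e_l\}$ is orthonormal. Condition \eqref{balanced} is linear in $\pi$, so the balanced metrics form an open convex cone $\cB$ in a real vector space. In a fixed basis of $V$, the entries of $L_X$ and $L_X^*$ are rational functions without poles on $\cB$.

\subsection{Rescaling a holomorphic vector field}

Fix $\pi\in\cB$ and a unit vector $Z\in\cH$. Note that $[Z,\overline Z]\in V\cap\overline V=0$. Hence the metrics
$$
\pi_\tau=\pi+(\tau^{-1}-1)\,Z\otimes\overline Z,\qquad\tau>0,
$$
are balanced. Let $\Pi$ be the orthogonal projection onto $Z^\perp$, and let $D_\eps$ be the map which is the identity on $Z^\perp$ and multiplies $Z$ by $\eps$. For $\eps>0$ it is an isometry from $(V,\pi_{\eps^2})$ to $(V,\pi)$. We define an endomorphism $\rho$ of $Z^\perp$ by $\rho(X)=\Pi L_XZ$.

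\begin{lemma}\label{ray}
\begin{enumerate}
\item[{\rm (i)}] The operators of $\pi_\tau$ are $L^\tau_X=L_X$ for $X\perp Z$, and $L_Z^\tau=\ad_Z+\tau B_Z$.
\item[{\rm (ii)}] For $X\perp Z$ and $Y\in V$,
$$
\lim_{\eps\to\infty}\eps^{-1}D_\eps L_XD_\eps^{-1}Y=\la[X,\Pi Y],Z\ra Z,\qquad
\lim_{\eps\to0}\eps\,D_\eps L_XD_\eps^{-1}Y=\la Y,Z\ra\rho(X).
$$
\item[{\rm (iii)}] We have $\rho=-(a+b^*)$, where $a$ and $b$ are the nilpotent maps induced by $\ad_Z$ and $\beta_Z$ on $V/\C Z\cong Z^\perp$. If $\ad_Z\ne0$, then $\rho\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Z\in\cH$, every $B_X$ takes values in $Z^\perp$, for each of the metrics $\pi_\tau$. Parts (i) and (ii) follow from this and the definitions.

The maps $\ad_Z$ and $\beta_Z$ kill $Z$, and the formula for $\rho$ comes from \eqref{L}. They also commute, because $[Z,\overline Z]=0$ and $[\overline Z,V]\subset V$. If $\rho=0$, then $a$ is normal and nilpotent, so $a=0$. In that case $Z$ is an eigenvector of every $\ad_X$, and nilpotency gives $\ad_Z=0$.
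\end{proof}

\subsection{Regular metrics}

For $\pi\in\cB$, let $\cC(\pi)$ be the real vector space of self-adjoint endomorphisms of $V$ commuting with all the $L_X$. It is the solution space of a linear system whose coefficients are rational in $\pi$.

\begin{dfn}
A metric $\pi\in\cB$ is \emph{regular} if $\dim\cC(\pi)$ is minimal.
\end{dfn}

The non-regular metrics form a proper algebraic subset of $\cB$. Let $\pi$ be regular and let $P$ be the orthogonal projection onto an irreducible parallel subspace. By Cramer's rule there is a rational map $\pi'\mapsto S(\pi')\in\cC(\pi')$, defined at $\pi$, with $S(\pi)=P$. For $\pi'$ near $\pi$, let $P(\pi')$ be the spectral projection of $S(\pi')$ for the eigenvalues near $1$. It depends analytically on $\pi'$, and its image is parallel for $\pi'$. This image is irreducible, since irreducibility is an open condition. By Schur's lemma it is a single eigenspace of $S(\pi')$.

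\begin{lemma}\label{liouville}
For a regular metric, every irreducible parallel subspace splits.
\end{lemma}

\begin{proof}
Let $P$ and $S$ be as above. By Proposition~\ref{split-general}, we must show that $\tr(P\ad_Z)=0$ for each unit vector $Z\in\cH$, and we may assume that $\ad_Z\ne0$.

The matrix $S(\pi_\tau)$ is a rational function of $\tau$, which we extend to complex $\tau$. By Lemma~\ref{ray}~(i) it commutes with $L_X$ for $X\perp Z$, and with $\ad_Z+\tau B_Z$. Outside a finite set $E\subset\C$ containing $0$, its spectral projections $P_1(\tau),\ldots,P_r(\tau)$ are holomorphic branches of algebraic functions, permuted by analytic continuation \cite[Chapter II, \S1]{Kato}. Put
$$
f_a(\tau)=\tr\big(P_a(\tau)(B_Z+\tau^{-1}\ad_Z)\big),\qquad a=1,\ldots,r .
$$
Each $f_a(\tau)$ is a sum of eigenvalues of $B_Z+\tau^{-1}\ad_Z$. So $f_a$ is bounded outside any neighborhood of $0$. Moreover, $\tau f_a(\tau)\to0$ as $\tau\to0$, because $\ad_Z$ is nilpotent.

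We claim that each $P_a$ is single-valued near $\tau=0$. For small $\eps>0$, the maps $\widetilde P_a(\eps)=D_\eps P_a(\eps^2)D_\eps^{-1}$ are the projections of a $\pi$-orthogonal decomposition of $V$. They are bounded, so their Puiseux series have no negative powers of $\eps$. The constant terms $Q_a$ are again the projections of an orthogonal decomposition, and in particular they are distinct. By Lemma~\ref{ray}~(ii) and~(iii), $Q_a$ commutes with a non-zero map $Y\mapsto\la Y,Z\ra\rho(X)$. It therefore preserves the kernel $Z^\perp$, and so it commutes with $D_{-1}$. Suppose that one turn around $\tau=0$ takes $P_a$ to $P_b$. It takes $\eps$ to $-\eps$, hence $\widetilde P_a$ to $D_{-1}\widetilde P_bD_{-1}$, and it does not change the constant term of a Puiseux series. Thus $Q_a=D_{-1}Q_bD_{-1}=Q_b$, and $a=b$.

It follows that $\tau f_a$ extends holomorphically to $0$ and vanishes there, so $f_a$ is bounded near $0$ as well. The elementary symmetric functions of $f_1,\ldots,f_r$ are then bounded holomorphic functions on $\C\setminus E$. They are constant by Liouville's theorem, and hence every $f_a$ is locally constant.

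For real $\tau\notin E$ near $1$, the projection $P(\tau)=P(\pi_\tau)$ is one of the $P_a(\tau)$. So there is a constant $c$ such that
$$
\tr\big(P(\tau)(\ad_Z+\tau B_Z)\big)=c\,\tau
$$
near $\tau=1$. The derivative $P'(1)$ exchanges the image and the kernel of $P$, while $L_Z$ preserves both, so $\tr(P'(1)L_Z)=0$. Differentiating at $\tau=1$ gives $c=\tr(PB_Z)$, and evaluating at $\tau=1$ gives $\tr(P\ad_Z)=0$.
\end{proof}

\begin{prop}\label{irreducible}
If $J$ is not abelian then, for every regular metric, $V_0^\perp$ is irreducible and $\dim V_0=\kappa$.
\end{prop}

\begin{proof}
Decompose $V$ into mutually orthogonal irreducible parallel subspaces. They are ideals by Lemma~\ref{liouville}, so one of them, say $W$, is a non-abelian Lie algebra. Let $\{e_i\}$ be an orthonormal basis of $W$. For any $s\in\Hom(W,W^\perp)$ and small real $t$, the metric
$$
\pi'_t=\pi+t\sum_i\big(se_i\otimes\bar e_i+e_i\otimes\overline{se_i}\big)
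$$
is balanced, because $W$ splits, and it is regular. The image $W_t$ and the kernel $W_t'$ of $P(\pi_t')$ are the graphs of linear maps $u_t\colon W\to W^\perp$ and $v_t\colon W^\perp\to W$. Let $u$ and $v$ be their derivatives at $t=0$. The two subspaces are orthogonal for $\pi_t'$, that is, $\pi_t'\in W_t\otimes\overline{W_t}\oplus W_t'\otimes\overline{W_t'}$. Differentiating, and taking the component in $W^\perp\otimes\overline W$, we get
\begin{equation}\label{s}
s=u+v^*.
\end{equation}
By Lemma~\ref{liouville} we also have $[W_t,W_t']=[W_t,\overline{W_t'}]=0$. Hence
\begin{equation}\label{uv}
[uX,Y]=[X,vY]=0,\qquad [uX,\overline Y]+[X,\overline{vY}]=0
\end{equation}
for $X\in W$ and $Y\in W^\perp$. The first two brackets vanish separately because they lie in $W^\perp$ and in $W$, respectively.

Let $\mathcal T$ be the real vector space of all pairs $(u,v)$ satisfying \eqref{uv}. Let $U$ be the orthogonal complement of $\frz\cap W^\perp$ in $W^\perp$, with orthogonal projection $\Pi_U$, and let $\mathfrak c$ be the center of $W$. Consider the real linear maps
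$$
\Phi\colon\mathcal T\to\Hom(W,U),\ \ (u,v)\mapsto\Pi_U(u+v^*),\qquad
\Psi\colon\mathcal T\to\Hom(U,\mathfrak c),\ \ (u,v)\mapsto v|_U .
$$
The map $\Phi$ is onto by \eqref{s}. If $v|_U=0$, then $\Pi_Uv^*=0$, and \eqref{uv} shows that $u$ takes values in $\frz$. So $\ker\Psi\subset\ker\Phi$, and therefore $\dim W\dim U\le\dim\mathfrak c\,\dim U$. Since $\mathfrak c\ne W$, we get $U=0$, that is, $W^\perp\subset\frz$.

Thus $[V,V]\subset W$ and $W^\perp\subset V_0$. Equality holds because $W$ is irreducible of dimension greater than one. In particular $\dim\cC(\pi)=1+(\dim V_0)^2$, so $\dim V_0$ is the same for all regular metrics. By Proposition~\ref{upper}, it equals $\kappa$ on a non-empty open subset of $\cB$.
\end{proof}

\section{Holonomy of the Bismut connection}\label{sect-hol}

\noindent
It remains to pass from irreducibility to the full special unitary group. For subspaces $U,U'$ of a Hermitian vector space, we regard elements of $\frsl(U)$ and $\Hom(U,U')$ as endomorphisms vanishing on $U^\perp$.

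\begin{lemma}\label{sl}
Let $\frl\subset\frsl(W)$ be an irreducible subalgebra closed under adjoints. If $\frl$ contains $\frsl(U)$ for a subspace $U$ with $\dim U\ge3$, then $\frl=\frsl(W)$.
\end{lemma}

\begin{proof}
Take $U$ maximal. As $\dim U\geq3$, the space $\Hom(U,U^\perp)$ is the isotypic component of type $U^*$ in the $\frsl(U)$-module $\mathfrak{gl}(W)$. So the projection of $\frl$ to this component is contained in $\frl$ and has the form $\Hom(U,U')$, with $U'\subset U^\perp$. Taking adjoints and brackets, we get $\frsl(U\oplus U')\subset\frl$. Hence $U'=0$, so $U$ is invariant and $U=W$.
\end{proof}

\begin{prop}\label{existence}
If $J$ is not abelian and admits a balanced metric, then it admits one with $\dim\frk=(n-\kappa)^2-1$.
\end{prop}

\begin{proof}
Take a regular metric $\pi$ and put $W=V_0^\perp$. We first find a unit vector $Z\in\cH\cap W$ and a subspace $U\subset W\cap Z^\perp$, with $\dim U\ge2$, such that one of the two families of limits in Lemma~\ref{ray}~(ii) is $\Hom(U,\C Z)$ or $\Hom(\C Z,U)$.

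If $\frz\ne0$, then $\dim\frz>\kappa=\dim V_0$, and we take a unit vector $Z\in\frz\cap W$. As $Z\notin V_0$, the 2-form $\la[\cdot,\cdot],Z\ra$ on $V$ is non-zero, so its rank is at least two. Its kernel contains $\frz$. We let $U$ be the orthogonal complement of this kernel and use the limit $\eps\to\infty$.

If $\frz=0$, then $W=V$. Take a unit vector $Z\in V$ such that $Z+\overline Z$ is central in $\frg$. Then $[Z,\overline Y]=-[\overline Z,\overline Y]$ for all $Y\in V$. This shows that $Z\in\cH$ and, since $Z\notin\frz$, that $\ad_Z\ne0$. Moreover $\beta_Z=-\ad_Z$. By Lemma~\ref{ray}~(iii), $\rho=a^*-a$ is non-zero, skew-Hermitian and traceless, so its rank is at least two. We let $U=\im\rho$ and use the limit $\eps\to0$.

Now consider the metrics $\pi_\tau$ defined by $Z$. All but finitely many are regular, and these have the same $V_0$ and $W$ as $\pi$, because $Z\perp V_0$. For such $\tau=\eps^2$, let $\frk_\eps$ be the conjugate by $D_\eps$ of the algebra $\frk$ of $\pi_\tau$. It is a subalgebra of $\frsl(W)$ closed under $\pi$-adjoints. By Proposition~\ref{irreducible} it is irreducible, hence semisimple.

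There are only finitely many ${\rm U}(W)$-conjugacy classes of such subalgebras. Indeed, there are finitely many compact semisimple Lie algebras of bounded dimension, and each has finitely many unitary representations of a given dimension. As ${\rm U}(W)$ is compact, we can choose a sequence $\eps_j$, tending to $\infty$ or to $0$ according to the case, such that $\frk_{\eps_j}=h_j\,\frl\,h_j^{-1}$ for a fixed $\frl$ and unitary maps $h_j\to1$.

By Lemma~\ref{ray}~(i), $\frl$ contains the limits found above, and also their adjoints. These generate $\frsl(\C Z\oplus U)$. Lemma~\ref{sl} gives $\frl=\frsl(W)$, and so $\frk_{\eps_j}=\frsl(W)$.
\end{proof}

Combining Propositions~\ref{upper} and~\ref{existence}, we arrive at the main result.

\begin{thrm}\label{main}
Let $M$ be a nilmanifold of dimension $2n$ with an invariant complex structure $J$ admitting invariant balanced metrics, and let $\kappa=\max\{0,\dim\frz-\dim[V,V]\}$. Then $\Hol\subset{\rm SU}(n-\kappa)$ for every invariant balanced metric.

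If $J$ is not abelian, then $\Hol={\rm SU}(n-\kappa)$ for all invariant balanced metrics outside a proper algebraic subset of $\cB$. In particular, equality holds on an open and dense subset of $\cB$.
\end{thrm}

\begin{proof}
By Proposition~\ref{upper} we always have $\frk\subset\frsl(V_0^\perp)$ and $\dim V_0^\perp\le n-\kappa$. Let $J$ be non-abelian. By Proposition~\ref{existence}, some $(n-\kappa)^2-1$ iterated brackets of the $L_X$ and $L_X^*$ are linearly independent at one point of $\cB$. They depend rationally on the metric, so they are independent outside a proper algebraic subset. There $\frk=\frsl(n-\kappa,\C)$, and Lemma~\ref{hol} gives $\hol=\mathfrak{su}(n-\kappa)$.
\end{proof}

\begin{cor}\label{criterion}
In the setting of Theorem~$\ref{main}$, there is an invariant balanced metric with $\Hol={\rm SU}(n)$ if and only if $\dim\frz\le\dim[V,V]$. In that case the generic invariant balanced metric has this holonomy.
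\end{cor}

\begin{proof}
If $J$ is abelian, the center of $\frg$ is $J$-invariant, so $\kappa=\dim\frz>0$. Hence $\kappa=0$ implies that $J$ is not abelian, and Theorem~\ref{main} applies.
\end{proof}

The inequality holds, for instance, if the center of $\frg$ contains no non-zero $J$-invariant subspace, or if $V$ has no abelian direct factor.

\subsection{Non-generic metrics}\label{sect-all}

Let $\frp$ be the projection of $[\gc,\gc]$ to $V$, and let $\mathfrak c$ be the center of the Lie algebra $V$. We consider complex structures satisfying one of the following conditions:
\begin{enumerate}
\item[(a)] $\frp\subset[V,V]+\mathfrak c$;
\item[(b)] $[\frp,\frp]=0$ and $V\cap[\gc,\gc]\subset\mathfrak c$.
\end{enumerate}
Complex-parallelizable structures satisfy (a), because for them $[V,\overline V]=0$. Every complex structure on a 2-step nilpotent Lie algebra satisfies (b). Indeed, if $Z+\overline Z$ and $Z'+\overline{Z'}$ are central, then $[Z,Z']=[\overline Z,\overline{Z'}]\in V\cap\overline V=0$.

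\begin{lemma}\label{ad}
If $J$ satisfies {\rm (a)} or {\rm (b)} then, for any metric, $\ad_X\in\frk$ for all $X\in V$.
\end{lemma}

\begin{proof}
The set $\mathfrak m=\{X\in V\mid\ad_X\in\frk\}$ is a subalgebra containing $\mathfrak c$. It contains $\frp^\perp$, because $B_X=0$ for $X\perp\frp$. In case (a) we get $\mathfrak m+[V,V]=V$, and so $\mathfrak m=V$ by nilpotency.

In case (b), the space $D=[V,V]$ is contained in $\mathfrak c$ and equals $[\frp^\perp,V]$. Let $C=\sum[\ad_X,\ad_X^*]\in\frk$, where $X$ runs over an orthonormal basis of $\frp^\perp$. This self-adjoint map preserves $D$. It is positive definite on $D$ and negative semidefinite on $D^\perp$. Hence $[C,\cdot\,]$ has positive eigenvalues on $\Hom(D^\perp,D)$, which contains every $\ad_X$, and negative eigenvalues on $\Hom(D,D^\perp)$, which contains every $\ad_X^*$. If $X+\overline X\perp[\frg,\frg]$, then $\ad_X-\ad_X^*\in\frk$ by Lemma~\ref{connection}. Since $\frk$ is stable under $[C,\cdot\,]$, it follows that $X\in\mathfrak m$. These vectors $X$ span the orthogonal complement of $V\cap[\gc,\gc]$, so $\mathfrak m=V$.
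\end{proof}

The \emph{skew-symmetric prolongation} $\frs^{[1]}$ of a subalgebra $\frs\subset\mathfrak{gl}(W)$ is the space of skew-symmetric bilinear maps $\mu\colon W\times W\to W$ with $\mu(X,\cdot)\in\frs$ for all $X$. The irreducible complex subalgebras with $\frs^{[1]}\ne0$ are known from Kac's classification of graded Lie superalgebras \cite{Kac}, and they are listed by Galaev in \cite{Ga} and \cite[Table 5]{Ga2}. The semisimple ones are:
\begin{enumerate}
\item $\frsl(m,\C)$, $m\ge3$, and $\mathfrak{so}(m,\C)$, $m\ge5$, acting on $\C^m$;
\item a simple Lie algebra in its adjoint representation;
\item $\frsl(p,\C)\oplus\frsl(p,\C)$ acting on $p\times p$ matrices, $p\ge2$;
\item $\frsl(p,\C)$ acting on symmetric matrices, $p\ge3$;
\item $\frsl(p,\C)$ acting on skew-symmetric matrices, $p\ge5$.
\end{enumerate}
In case (2), $\frs^{[1]}$ is spanned by the Lie bracket. In cases (3), (4) and (5) it consists of the maps
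\begin{equation}\label{XAY}
\mu(X,Y)=XAY-YAX,
\end{equation}
where the matrix $A$ is arbitrary, skew-symmetric and symmetric, respectively.

\begin{thrm}\label{berger}
Let $(J,g)$ be an invariant Hermitian structure on a nilmanifold, with $J$ satisfying {\rm (a)} or {\rm (b)}. Then there is an orthogonal decomposition $V=W_0\oplus W_1\oplus\cdots\oplus W_r$ into parallel ideals, with $W_0$ abelian, and a decomposition into ideals
$$
\hol=\frs_0\oplus\frs_1\oplus\cdots\oplus\frs_r
$$
with the following properties. For $i\geq1$, the algebra $\frs_0$ acts on $W_i$ by scalars, $\frs_i$ annihilates $W_i^\perp$, and $(\frs_i,W_i)$ is one of:
\begin{enumerate}
\item[{\rm (i)}] $(\mathfrak{su}(m),\C^m)$, $m\ge3$;
\item[{\rm (ii)}] $(\mathfrak{so}(m),\C^m)$, $m\ge5$, and then the Lie algebra $W_i$ has a non-degenerate invariant symmetric bilinear form;
\item[{\rm (iii)}] $(\mathfrak{su}(p),\bigwedge^2\C^p)$, $p\ge5$, and then $W_i$ is the free $2$-step nilpotent Lie algebra on $p-1$ generators.
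\end{enumerate}
\end{thrm}

\begin{proof}
By Lemma~\ref{ad} every parallel subspace splits, so $\hol=\frk_0$ by Lemma~\ref{hol=k}. Decompose $V$ into mutually orthogonal irreducible parallel subspaces. Let $W_0$ be the sum of the abelian ones, and let $W$ be one of the others. The restriction of $\frk$ to $W$ is the sum of a semisimple irreducible algebra $\frs$ and possibly the scalars. The maps $\ad_X$, $X\in W$, are traceless, so they lie in $\frs$. Thus the bracket of $W$ is a non-zero element $\mu\in\frs^{[1]}$ with every $\mu(X,\cdot)$ nilpotent.

This excludes case (2). In case (3) we can choose $X$ such that $XA$ is an idempotent of rank one, and then $\mu(X,\cdot)$ has the eigenvalue $1$. In cases (4) and (5), $\mu(X,\cdot)$ is the action of $XA\in\frsl(p,\C)$, so $XA$ must be nilpotent for all $X$. If $A$ has rank at least two, there is a $p\times2$ matrix $T$ with $T^tAT$ invertible. Taking $X=TX_0T^t$ with $X_0$ invertible, we find that $XA$ is not nilpotent. So $A$ has rank one, which is possible only in case (5), with $A=aa^t$. Then $\mu(X,Y)=Ya\wedge Xa$, which is the bracket of the free 2-step nilpotent Lie algebra on $p-1$ generators.

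We are left with the complexifications of (i)--(iii), and in particular $\frs$ is simple. The ideal of $\frk$ generated by the $\ad_X$, $X\in W$, annihilates $W^\perp$, so it equals $\frs$. The compact forms of these ideals are $\frs_1,\ldots,\frs_r$. Their complementary ideal $\frs_0$ acts by scalars on each $W_i$, by Schur's lemma.
\end{proof}

\begin{cor}\label{berger-cor}
Let $(J,g)$ be an invariant balanced structure with $J$ satisfying {\rm (a)} or {\rm (b)}. If $\Hol$ acts irreducibly on $V$, then it is ${\rm SU}(n)$ with $n\ge3$, ${\rm SO}(n)$ with $n\ge5$, or the image of ${\rm SU}(p)$ acting on $\bigwedge^2\C^p$ with $p\ge5$. The action is irreducible for every $g$ if the Lie algebra $V$ is indecomposable.
\end{cor}

\begin{proof}
An abelian $J$ has $V_0\ne0$, so irreducibility means that $V=W_1$. Then $\frs_0$ consists of traceless scalars and vanishes.
\end{proof}

\begin{rmrk}
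This recovers, for every metric, the characterization of holonomy ${\rm SU}(3)$ in \cite{UV}. By \cite[Section 2]{UV}, if $n=3$ and $J$ admits a balanced metric, then either $\frg$ is at most 2-step nilpotent or there is a basis of $(1,0)$-forms with
$$
d\omega^1=0,\qquad d\omega^2=\omega^{13}+\omega^{1\bar3},\qquad d\omega^3=\pm i(\omega^{1\bar2}-\omega^{2\bar1}).
$$
In the second case, in the dual basis, $\frp=\C e_2\oplus\C e_3$ and $V\cap[\gc,\gc]=\C e_2=\mathfrak c$. So (b) always holds. If $J$ is not abelian, then $V$ is the Heisenberg algebra, and Corollary~\ref{berger-cor} gives ${\rm SU}(3)$. If $J$ is abelian, then $\kappa\ge1$.
\end{rmrk}

The Lie algebras in the following examples have rational structure constants, so they define nilmanifolds.

\begin{exm}\label{dim8}
Consider the equations
$$
d\omega^1=d\omega^2=d\omega^3=0,\qquad d\omega^4=\omega^{12}+\omega^{1\bar1}-\omega^{3\bar3}.
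$$
The metric for which the dual basis $\{e_l\}$ is orthonormal is balanced. Its operators are $L_{e_l}=\ad_{e_l}$ for $l\le3$ and $L_{e_4}={\rm diag}(-1,0,1,0)$. The former, with their adjoints, generate $\frsl(e_3^\perp)$. Since $\frg$ is 2-step nilpotent we have $\hol=\frk_0$, and so $\Hol={\rm S}({\rm U}(3)\times{\rm U}(1))$. On the other hand $\frz=[V,V]=\C e_4$, so the generic balanced metric for the same $J$ has holonomy ${\rm SU}(4)$.
\end{exm}

In the last two examples $J$ is complex-parallelizable. Then every metric is balanced, $L_X=\ad_X$ and $\hol=\frk_0$.

\begin{exm}\label{ex-so}
Let $n=m+2\ge5$ and $V=\C y\oplus U\oplus\C z$, with orthonormal basis $y,u_1,\ldots,u_m,z$. Let $q$ be the symmetric bilinear form whose matrix has ones on the antidiagonal and zeros elsewhere; the algebra $\mathfrak{so}(V,q)$ is closed under adjoints. Define a nilpotent map $N\in\mathfrak{so}(U,q)$ by $Nu_i={\rm sign}(m-2i)\,u_{i+1}$ for $i<m$ and $Nu_m=0$. The brackets
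$$
[y,u]=Nu,\qquad[u,u']=q(Nu,u')\,z,\qquad u,u'\in U,
$$
with $z$ central, make $V$ a nilpotent Lie algebra. Writing $z\wedge w=q(w,\cdot)z-q(z,\cdot)w$, we have $\ad_y=N$ and $\ad_u=z\wedge Nu$. So $\frk\subset\mathfrak{so}(V,q)$. Also $[N^*,\ad_u]=z\wedge N^*Nu$, and $\im N+\im N^*=U$. Hence $\frk$ contains $z\wedge U$ and its adjoint $y\wedge U$, which generate $\mathfrak{so}(V,q)$. Therefore $\Hol={\rm SO}(n)$.
\end{exm}

\begin{exm}\label{ex-wedge}
Let $V$ be the space of skew-symmetric $p\times p$ matrices, $p\ge3$, with the inner product $\tr(XY^*)$ and the bracket \eqref{XAY} for $A={\rm diag}(0,\ldots,0,1)$. The matrices $XA$ are those supported in the last column above the diagonal. Together with their adjoints they generate $\frsl(p,\C)$, so $\Hol$ is the image of ${\rm SU}(p)$ acting on $\bigwedge^2\C^p$. For $p=3$ this is the Iwasawa manifold.
\end{exm}

In both families $\frz\subset[V,V]$, so the generic invariant metric has holonomy ${\rm SU}(n)$. Together with Example~\ref{dim8}, this shows that all the groups in Corollary~\ref{berger-cor} occur.

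\begin{rmrk}\label{open}
Conditions (a) and (b) enter only through Lemma~\ref{ad}. We do not know whether that lemma holds for every invariant complex structure on a nilmanifold. If it does, then so do Theorem~\ref{berger} and Corollary~\ref{berger-cor}.
\end{rmrk}

\end{document}
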